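\documentclass[12pt]{article}

\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}

\let\oldproofname=\proofname
\renewcommand{\proofname}{\rm\bf{\oldproofname}}

\def \F {{\mathbb{F}}}
\def \B {\mathcal{B}}
\def \M {\mathcal{M}}
\def \N {\mathcal{N}}
\def \P {\mathcal{P}}
\def \S {\mathcal{S}}
\def \T {{\mathsf{T}}}
\def \md#1{{\:({\rm mod}\ #1)}}

\title{\bf Steiner systems with block size four\\ and no large matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For infinitely many $v$ we find a Steiner system $S(2,4,v)$ in which every set of disjoint blocks
misses $\Omega(\log v)$ points. Thus Brouwer's conjecture on Steiner triple systems, which is
known to hold for large orders, has no analogue for block size $4$.
\end{abstract}

A {\em Steiner system} $S(2,k,v)$ consists of a set of $v$ {\em points} and a family of
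$k$-subsets, called {\em blocks}, with the property that any two points lie in a unique block. The
systems with $k=3$ are the Steiner triple systems. For $k=4$, Hanani \cite{Han} showed in 1961 that
the possible orders are exactly those with $v\equiv 1$ or $4\md{12}$.

A {\em matching} is a set of pairwise disjoint blocks, and it {\em misses} the points that lie in
none of them. Brouwer \cite{Bro} conjectured in 1981 that every Steiner triple system has a matching
that misses at most four points. Keevash et al.\ \cite{KPSY} obtained the bound
$O(\log v/\log\log v)$, and Montgomery \cite{Mon} then proved the conjecture for all large $v$. This
raises the question of whether a bound independent of $v$ also holds for the next block size. A
theorem of Alon, Kim and Spencer \cite{AKS} gives every $S(2,4,v)$ a matching that misses
$O(v^{2/3})$ points, and Kang et al.\ \cite{KKMO} lowered the exponent slightly (see also
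\cite{GouKel}). In the other direction, the best lower bound recorded in the survey \cite{Sur} for
$D$-regular linear hypergraphs on $n$ vertices is $\Omega(n/D)$. For a Steiner system this is only a
constant.

Here we answer the question in the negative. The starting point is the method by which Bryant and
Horsley \cite{BryHor} obtained Steiner triple systems with no parallel class. They give the points
weights in an abelian group so that nearly all triples have weight zero, adjoin two points of weight
zero, and use a projective plane, among other things, to stop disjoint triples through the new
points from cancelling each other. We adjoin logarithmically many points and take matrices of rank
at most one as weights, so that a failure to cancel can cost many points. These weights come from
the quadratic Reed--Muller code over $\F_4$, whose connection with designs and locally correctable
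codes is explained in \cite{BIW,KotMan}. One of our two small configurations, a transversal design
with a block removed, is an ingredient in Wilson's construction of orthogonal Latin squares
\cite{Wil}.

Edge colourings are affected too. Meszka, Nedela and Rosa \cite{MNR} conjectured that the triples of
a Steiner triple system of order $v>7$ can be partitioned into at most $\frac{v-1}2+3$ matchings. If
every matching in an $S(2,4,v)$ misses at least $\delta\geq1$ points, then a partition of its blocks
needs at least $\frac{v(v-1)}{3(v-\delta)}\geq\frac{v-1+\delta}{3}$ matchings. So the chromatic
index of our systems exceeds their degree by $\Omega(\log v)$. Also, disjoint unions of our systems
improve the lower bound $\Omega(n/D)$ to $\Omega(n\log D/D)$ for $4$-uniform hypergraphs and
infinitely many $D$. Kelly has conjectured that a bounded number of missed points can always be
achieved in partite Steiner systems of fixed block size (see \cite{GouKel}). Our systems are not
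partite, and we do not decide that conjecture.

We use two theorems on decomposing dense graphs. The first is due to Barber et al.\ \cite{BKLO}. The
second is a case of \cite[Theorem 1.2]{BKLOT}, which builds on \cite{MonFrac}. There is an
$\varepsilon>0$ such that, for all sufficiently large $m$, the edges of a graph can be partitioned
into copies of $K_4$ in each of the following situations.
\begin{enumerate}
\item[(D1)] The graph has $m$ vertices and minimum degree at least $(1-\varepsilon)m$, every degree
is divisible by $3$, and the number of edges is divisible by $6$.
\item[(D2)] The graph is $4$-partite with parts of size $m$, and each vertex has equally many
neighbours in each of the other three parts, this number being at least $(1-\varepsilon)m$.
\end{enumerate}

Let $X=\F_4^d$, regarded as a space of column vectors. A {\em line} of $X$ is a set
$\{x+ty:t\in\F_4\}$ with $y\neq0$. Call a sequence $(x_1,\ldots,x_n)$ in $X$ {\em null} if
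$\sum_i x_ix_i^\T=0$. The four vectors on a line form a null sequence, because the sums of $1$, $t$
and $t^2$ over $t\in\F_4$ all vanish. On the other hand, null sequences are scarce. If $A$ is the
$d\times n$ matrix with columns $x_1,\ldots,x_n$, then the sequence is null exactly when $AA^\T=0$.
In that case the row space of $A$ lies in its own orthogonal complement, so $A$ has rank at most
$\lfloor n/2\rfloor$ and is the product of a $d\times\lfloor n/2\rfloor$ matrix and an
$\lfloor n/2\rfloor\times n$ matrix. Hence
\begin{equation}\label{null}
\text{there are at most $4^{(dn+n^2)/2}$ null sequences of length $n$.}
\end{equation}

\begin{theorem}\label{mainthm}
For infinitely many $v$ there is a Steiner system $S(2,4,v)$ in which every matching misses at
least $\frac1{1200}\log_2v$ points.
\end{theorem}

\begin{proof}
Let $a$ be a multiple of $12$, large enough for the estimates below to hold, and put
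$$R=9^a,\qquad d=80R,\qquad m=280(R^4+1),\qquad v=4^dm+R.$$
We construct an $S(2,4,v)$ in which every matching misses at least $R/7$ points. This suffices
because $\log_2v=160R+O(\log R)$. Note that $m\equiv4\md{12}$ and $R\equiv1\md{1120}$.

For $x\in X$, call $V_x=\{x\}\times\{1,\ldots,m\}$ the {\em fibre} over $x$, and let $U$ be the
union of the fibres. The sets $\{(x,2i-1),(x,2i)\}$ with $1\leq i\leq m/2$ are called {\em couples},
and $x$ is the {\em base} of such a couple and of its points. The point set of our system is
$U\cup Z$, where $Z$ is a set of $R$ new points. A point with base $x$ has {\em weight} $xx^\T$, a
point of $Z$ has weight $0$, and the weight of a set is the sum of the weights of its points. Since
$m$ is even, $U$ has weight $0$. Call a $4$-subset of $U$ {\em regular} if it has one point in each
of the four fibres over a line, or two points in each of two fibres, or four points in one fibre.
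Every regular set has weight $0$. All blocks that avoid $Z$ will be regular.

We begin by deciding how the points of $U$ are to be joined to those of $Z$. Identify $Z$ with the
affine space of dimension $a$ over $\F_9$. Its lines $N_1,\ldots,N_b$ are $9$-sets that cover each
pair in $Z$ once, and they fall into $c=(R-1)/8$ parallel classes $\N_1,\ldots,\N_c$. Here
$b\leq R^2\leq m/4$. Given vectors $y_1,\ldots,y_b\in X$, which will be chosen later, let
$$H_j=\{y_j\}\times\{4j-3,4j-2,4j-1,4j\}\qquad(1\leq j\leq b).$$
These sets are pairwise disjoint, and each is the union of two couples.

The number $4^dm/2$ of couples and the number $2c$ are both congruent to $0\md{280}$ and to $2\md3$,
so they are congruent modulo $840=5\cdot168$. We can therefore fix multiples $L_1,\ldots,L_c$ of $5$,
any two differing by at most $5$, such that $\sum_i(168L_i+2)=4^dm/2$. They satisfy
\begin{equation}\label{L}
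L_i\geq\frac{4^dm}{50R}.
\end{equation}
Partition the couples into sets $\P_1,\ldots,\P_c$ with $|\P_i|=168L_i+2$, in such a way that both
couples of $H_j$ are in $\P_i$ whenever $N_j\in\N_i$.

Suppose that $N_j\in\N_i$. There are $280$ partitions of $N_j$ into three triples. Assign one of
these partitions to each of the $168L_i$ couples of $\P_i$ outside $H_j$, using each partition
$3L_i/5$ times, and say that a couple {\em owns} the three triples assigned to it. A triple in $N_j$
belongs to $10$ of the partitions, so it has $6L_i$ owners, and it lies in six $4$-subsets of $N_j$.
Divide its owners into six sets of size $L_i$, one for each of these $4$-subsets. In this way we
obtain, for each $4$-subset $W$ of $N_j$ and each $z\in W$, a set $\P(W,z)$ of $L_i$ owners of
$W\setminus\{z\}$. For fixed $W$ the four sets $\P(W,z)$ are pairwise disjoint, because any two
triples in $W$ intersect. Carry this out for every $j$. The triples owned by a couple then partition
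$Z\setminus N_j$ if the couple lies in $H_j$, and partition $Z$ if it lies in none of
$H_1,\ldots,H_b$.

For each of the $4$-sets $W$ just considered we form an array with four columns, indexed by $W$, in
which column $z$ lists the couples of $\P(W,z)$ in some order. Over all the arrays, a couple appears
once for each triple that it owns. So it appears in at most $R/3$ rows, and there are at most
$4^dmR/6$ cells in total. Two couples that share a row form a {\em link}. If their bases are
distinct, the line of $X$ through these bases is the {\em line of the link}.

We claim that $y_1,\ldots,y_b$ and the orders of the columns can be chosen so that the following
hold.
\begin{enumerate}
\item[(1)] The four couples in any row have distinct bases, and no two couples share more than one
row.
\item[(2)] Each $x\in X$ lies on the lines of at most $4mR^3$ links.
\item[(3)] Let $s_1,s_2,u$ be nonnegative integers with $2R/7\leq s_1+s_2\leq R$ and $u\leq R/7$. No
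null sequence consists of the bases of three couples from each of $s_1$ distinct rows, the vectors
$y_j$ for $s_2$ distinct indices $j$, and $u$ further vectors of $X$.
\end{enumerate}
To prove the claim, choose $y_1,\ldots,y_b$ independently and uniformly at random, form the sets
$\P(W,z)$ by any fixed rule, and fill the columns one at a time in a fixed order. Suppose that we
are about to fill a column of length $L$. Say that a couple $P$ is {\em barred} from a cell of this
column if some couple already in the row of that cell has the same base as $P$ or already shares a
row with $P$. A couple shares a row with at most $R$ others, and a fibre contains $m/2$ couples.
Since no couple occurs twice in one array, each couple is barred from at most $R+m/2\leq m$ cells of
the column. Also, at most $3m$ couples are barred from any one cell. By \eqref{L} we have
$L\geq16m$, so Hall's theorem shows that the column can be filled with no couple in a cell from which
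it is barred. Choose such a filling uniformly at random. This guarantees (1).

A standard switching argument shows that $t\leq L/4$ specified cells of the column receive $t$
specified couples with probability at most $(2/L)^t$. Indeed, take a permitted filling that meets
all $t$ specifications. The couple in the last specified cell can be exchanged with the entry of any
of at least $L-t-4m\geq L/2$ unspecified cells, giving a permitted filling that meets only the first
$t-1$ specifications. The original filling can be recovered from the new one. So the last
specification has conditional probability at most $2/L$ given the others, and the bound follows by
induction. Now use \eqref{L} and the fact that $m/2$ couples have any given base, and multiply over
the columns in order. We obtain the following, conditionally on any values of $y_1,\ldots,y_b$.
\begin{enumerate}
\item[$(*)$] Take any $t\leq mR^3$ cells of the arrays, and attach to each of them a set of at most
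$h$ vectors, which may depend on the columns filled before its own. The probability that each of
these cells receives a couple whose base is in the attached set is at most $(50hR/4^d)^t$.
\end{enumerate}

For (2), fix $x\in X$. Call a cell {\em bad} if the base of its couple is on the line through $x$
and $x'$, where $x'\neq x$ is the base of some couple placed earlier in the same row. Applying $(*)$
with $h=12$ and $t=mR^3$, we see that the probability of having at least $t$ bad cells is at most
$$\left(\frac{e\,4^dmR}{6t}\right)^t\left(\frac{600R}{4^d}\right)^t=\left(\frac{100e}{R}\right)^t\leq2^{-t}.$$
Since $4^d2^{-t}\to0$ as $a\to\infty$, with probability tending to $1$ there are fewer than $mR^3$
bad cells for every $x$. At most $mR/2$ links involve a couple with base $x$. For any other link
whose line contains $x$, the later of its two cells is bad, and a cell is the later cell of at most
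three links. This gives (2).

For (3), fix $s_1$, $s_2$ and $u$, and let $n=3s_1+s_2+u$. Then $n\leq22R/7$, so $n^2/2\leq5R^2$.
There are at most $(4^dmR)^{s_1}$ ways to select the rows and three cells in each, and at most
$R^{2s_2}$ ways to select the indices. Given these and a null sequence of length $n$, the
probability that the selected bases and vectors $y_j$ are the first $3s_1+s_2$ terms of the sequence
is at most $(50R/4^d)^{3s_1}4^{-ds_2}$, by $(*)$ with $h=1$. So, by \eqref{null}, the probability
that (3) fails for this $s_1$, $s_2$ and $u$ is at most
$$(4^dmR)^{s_1}R^{2s_2}\,4^{(dn+n^2)/2}\left(\frac{50R}{4^d}\right)^{3s_1}4^{-ds_2}
\;\leq\;R^{9R}\,4^{5R^2}\,4^{-d(s_1+s_2-u)/2}\;\leq\;R^{9R}\,4^{-5R^2/7}.$$
The last step uses $s_1+s_2-u\geq R/7$ and $d=80R$. There are at most $(R+1)^3$ choices of
$(s_1,s_2,u)$, so (3) also holds with probability tending to $1$. This proves the claim, and we fix a
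choice satisfying (1), (2) and (3).

We can now define the blocks that meet $Z$. For each $j$, take a projective plane of order $3$ on
$N_j\cup H_j$ in which $H_j$ is a line, and let $\B_j$ consist of its other $12$ lines. Each of them
contains three points of $N_j$ and one point of $H_j$. Together they cover each pair within $N_j$
and each pair between $N_j$ and $H_j$ once, and no other pair.

Next, let $\rho$ be a row of the array for $W$, and let $P_z$ be its entry in column $z$. Take a
projective plane of order $3$ whose points are those of $W$, those of the four couples $P_z$, and
one auxiliary point $o$. Label it so that $W$ and the four sets $\{o,z\}\cup P_z$ are lines, and let
$\B_\rho$ consist of the other $8$ lines. Each of these contains one point $z\in W$ and one point
from each of the three couples other than $P_z$. Together they cover each pair between two different
couples of the row once, each pair between $P_z$ and $W\setminus\{z\}$ once for each $z\in W$, and
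no other pair.

Let $\B^Z$ be the union of all the sets $\B_j$ and $\B_\rho$. The blocks of $\B^Z$ cover each pair
within $Z$ exactly once. They also cover each pair between $U$ and $Z$ exactly once, because the
triples owned by a couple, together with $N_j$ if the couple lies in $H_j$, partition $Z$. By (1),
the pairs within $U$ that they cover are the pairs between linked couples, each covered once. It
remains to partition the other pairs of $U$ into regular sets. We first add some regular sets for
each link, in order to meet the divisibility conditions in (D1) and (D2).

Let $\{P,P'\}$ be a link, with bases $x$ and $x'$ and line $\ell$. Suppose that we have a $4$-set
$Q_y\subseteq V_y$ for each $y\in\ell$, with $P\subseteq Q_x$ and $P'\subseteq Q_{x'}$. The six
pairs in $Q_y$ form three perfect matchings of $Q_y$. Name them $M_{y,y'}$ for
$y'\in\ell\setminus\{y\}$, in such a way that $P\in M_{x,x'}$ and $P'\in M_{x',x}$. For each
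$2$-subset $\{y,y'\}$ of $\ell$, form two disjoint $4$-sets, each the union of a pair in $M_{y,y'}$
and a pair in $M_{y',y}$. Do this so that $P\cup P'$ is one of the sets formed. The resulting $12$
sets are regular and cover no pair twice. They cover every pair within each $Q_y$, and they join each
point of $Q_y$ to exactly two points of $Q_{y'}$ for each $y'\neq y$. Discard $P\cup P'$ and keep the
other $11$ sets as blocks. The four pairs between $P$ and $P'$ are already covered by $\B^Z$, so of
the pairs just described only $P$ and $P'$ themselves are left uncovered by this link.

We treat the links in turn, writing $\Gamma$ for the graph on $U$ formed by the pairs covered so
far. Call the $12$ points of $\bigcup_yQ_y$ outside $P\cup P'$ the {\em extra} points of the link.
Every pair in one of its $11$ blocks contains an extra point. We choose the extra points one at a
time. Each must be distinct from, and not adjacent in $\Gamma$ to, the points of $P\cup P'$ and the
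extra points already chosen for this link, and must have been extra for fewer than $32R^3$ earlier
links. As long as these rules are followed, no pair is covered twice and $\Gamma$ has maximum degree
at most
$$2R+9(R+32R^3)\leq300R^3.$$
By (2), at most $4\cdot4mR^3/(32R^3)=m/2$ points in any fibre have been extra $32R^3$ times. Thus at
most $m/2+15(300R^3+1)<m$ points of the required fibre are unavailable at any step, and the choices
can all be made. From now on $\Gamma$ is the graph obtained when every link has been treated. Its
maximum degree is less than $\varepsilon m/2$.

Let $\ell$ be a line of $X$. The edges of $\Gamma$ between different fibres over $\ell$ come only
from links with line $\ell$. Each such link gives any point over $\ell$ either two neighbours in each
of the other three fibres or none in any of them. Hence the uncovered pairs between these four
fibres form a graph satisfying (D2). We partition them into copies of $K_4$, whose vertex sets are
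regular, and take these sets as blocks.

Now let $x\in X$. The subgraph of $\Gamma$ induced on $V_x$ is an edge-disjoint union of copies of
$K_4$ together with, for each couple $P\subseteq V_x$ and each link involving $P$, a copy of $K_4$
with the edge $P$ removed. If $P$ appears in $\tau(P)$ rows, then it is involved in $3\tau(P)$
links. It follows that every degree in this subgraph is divisible by $3$, and that its number of
edges is congruent to $15\sum_P\tau(P)$ modulo $6$, where the sum is over the couples in $V_x$. If
$P$ lies in some $H_j$, then $\tau(P)=R/3-3$ is even, and otherwise $\tau(P)=R/3$ is odd. The number
of couples of the second kind in $V_x$ is even, because $m/2$ is even and each $H_j$ consists of two
couples with the same base. So the number of edges is divisible by $6$. Since $m\equiv4\md{12}$, the
uncovered pairs in $V_x$ form a graph satisfying (D1), and we partition them into regular blocks too.
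We now have a Steiner system $\S$ with block size $4$ on the $v$ points of $U\cup Z$, and all of its
blocks outside $\B^Z$ have weight $0$.

Finally, suppose that some matching $\M$ of $\S$ misses fewer than $R/7$ points. Any two lines of a
projective plane meet, so $\M$ contains at most one block from each $\B_\rho$ and at most one from
each $\B_j$. Let it contain $s_1$ blocks of the first kind and $s_2$ of the second, and let it miss
$u$ points of $U$. Then $u<R/7$, and counting the covered points of $Z$ gives
$6R/7<s_1+3s_2\leq R$. In particular $2R/7<s_1+s_2\leq R$. The set $U$ has weight $0$, and so does
every block of $\M$ that avoids $Z$. Therefore the $3s_1+s_2$ points of $U$ in the blocks of
$\M\cap\B^Z$, together with the $u$ missed points of $U$, have total weight $0$. Their bases form a
null sequence of the kind excluded by (3). Hence every matching of $\S$ misses at least $R/7$ points.
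\end{proof}

\end{document}
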